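\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\n}{\mathbf{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}

\title{Supercritical sharpness for double random currents\\ without sprinkling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Gunaratnam, Panagiotis, Panis and Severo: for $d\geq3$ and $\beta>\beta_c$, the double random current of the Ising model on $\Z^d$ satisfies local uniqueness with high probability, uniformly in the boundary sources. Long clusters are dense because their random signs form a product of two independent Ising configurations. Density then forces uniqueness, because the Aizenman--Kesten--Newman argument leaves distinct clusters fewer contacts than isoperimetry requires. The proof needs no sprinkling, no modified graph and no mixing estimate.
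\end{abstract}

\section{Introduction}

Random currents were introduced by Griffiths, Hurst and Sherman \cite{GHS70} and developed by Aizenman \cite{Aiz82}. They express correlations of the Ising model through the connectivity of a sum of two independent currents. The resulting percolation model lacks the monotonicity tools of the random cluster model, and its supercritical phase was understood much later. For the random cluster model, a detailed description follows from the works of Pisztora \cite{Pis96} and Bodineau \cite{Bod05}. Duminil-Copin, Goswami and Raoufi \cite{DGR20} combined this description with currents to prove that truncated correlations decay exponentially. Recently, Gunaratnam, Panagiotis, Panis and Severo \cite{GPPS26} obtained a local uniqueness theorem for the double current itself, from which that decay follows. This note gives a simpler proof of their theorem.

We write $\Lambda_n=[-n,n]^d\cap\Z^d$ and $\Lambda_n(z)=z+\Lambda_n$. For a finite $\Lambda\subset\Z^d$, let $E(\Lambda)$ be the set of nearest-neighbour edges with both endpoints in $\Lambda$, and $\partial\Lambda$ the set of vertices of $\Lambda$ with a neighbour outside $\Lambda$.

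\paragraph{The Ising model.}
Fix $\beta>0$. The Ising model on $\Lambda$ with free boundary conditions gives $\sigma\in\{\pm1\}^\Lambda$ a probability proportional to $\exp(\beta\sum_{xy\in E(\Lambda)}\sigma_x\sigma_y)$. Its expectation is denoted $\langle\cdot\rangle_\Lambda$, and $\sigma_A=\prod_{x\in A}\sigma_x$. The critical point $\beta_c$ is the infimum of the $\beta$ at which the spontaneous magnetisation is positive.

\paragraph{Random current representation.}
A \emph{current} on $\Lambda$ is a map $\n:E(\Lambda)\to\{0,1,2,\dots\}$. Its \emph{sources} are the vertices $x$ for which $\sum_{e\ni x}\n_e$ is odd, and its weight is $\prod_e\beta^{\n_e}/\n_e!$. Let $Z_\Lambda^A$ be the total weight of the currents with source set $A$. Under $\bP^{A,B}_\Lambda$, two independent currents $\n_1,\n_2$ with source sets $A,B$ are drawn proportionally to their weights. An edge is \emph{open} if $\n_1+\n_2$ is positive on it.

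An open path \emph{crosses} $\Lambda_b\setminus\Lambda_a$ if it stays in this set and joins $\partial\Lambda_{a+1}$ to $\partial\Lambda_b$. Let $U(L)$ be the event that some open path crosses $\Lambda_{8L}\setminus\Lambda_L$, and that any two open paths crossing $\Lambda_{4L}\setminus\Lambda_{2L}$ are connected in $\Lambda_{8L}\setminus\Lambda_L$.

\begin{Thm}[{\cite[Theorem 1.1]{GPPS26}}]\label{thm:main}
For $d\geq3$ and $\beta>\beta_c$,
\[
\lim_{L\to\infty}\ \inf_{A,B}\ \bP^{A,B}_{\Lambda_{10L}}[U(L)]=1,
\]
where $A$ and $B$ range over the subsets of $\partial\Lambda_{10L}$ of even cardinality.
\end{Thm}

We refer to \cite{GPPS26} for the consequences of this theorem, which include an exponential rate of convergence and the main results of \cite{DGR20}.

\paragraph{Description of the proof.}
The argument of \cite{GPPS26} follows a plan of Severo \cite{Sev24}. One shows that long clusters visit every box of size $o(\log L)$, and then that they merge. The first step is carried out on a graph with doubled and subdivided edges. It collapses boxes to points and controls the cost with a mixing lemma from \cite{DGR20}. The second step uses a coupling between the two graphs, the gluing scheme of Benjamini and Tassion \cite{BT17} in the form given in \cite{Sev24}, and a further round of sprinkling. We keep the plan, but prove both steps directly for the original model.

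\emph{Density.} Give independent signs to the clusters of a sourceless double current. The result is distributed as the product $\sigma\sigma'$ of two independent Ising configurations. If two boxes are not connected, the averages of $\sigma\sigma'$ over them can be made to disagree in sign. The average must then nearly vanish on some box in between, and this has a surface-order cost.

\emph{Uniqueness.} Given the parities of the currents, the edges are independent. The fluctuation argument of Aizenman, Kesten and Newman then allows a cluster of size $v$ about $v^{1/2}$ contacts with other long clusters. If long clusters are dense, isoperimetry forces about $v^{1-1/d}$ contacts on all of them but one. These two bounds are incompatible when $d\geq3$.

Several ingredients are borrowed. Sources are removed by an inequality of Duminil-Copin, Lis and Qian \cite[Lemma 3.3]{DLQ21}, as in \cite{GPPS26}. The description of $\sigma\sigma'$ by cluster signs is known; see \cite{DL19,HJK25}. Our estimate on its averages is modelled on Pisztora's estimate for the magnetisation \cite{Pis96}. The fluctuation argument comes from \cite{AKN87}, in the form of \cite{GGR88,Cer15}. Hutchcroft \cite{Hut23} applied it to dependent models by conditioning on an environment, and Pei \cite{Pei26} applied it to double currents, given their parities, to bound the probability of two arms at an edge. Contacts between clusters and isoperimetry also appear in \cite{Pet08,Cer26}, for other purposes. What we believe to be new is the use of $\sigma\sigma'$ to obtain density, and Proposition~\ref{prop:unique}, which turns density into uniqueness at the same parameter.

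\begin{Rem}
There is a second reason to avoid sprinkling. In \cite{GPPS26}, an edge of coupling $\beta-\beta'$ is replaced by two edges in series, each of coupling $\xi$, where $\tanh^2\xi=\tanh(\beta-\beta')$. Proposition~3.1 there shows that this strictly thins a single current. Proposition~3.2 there concerns the sum of two currents, in which the two halves may be opened by different currents. Given even parities, the sum opens both halves with probability $\tanh^4\xi=\tanh^2(\beta-\beta')$, which is exactly the probability for the original edge. The sum is therefore not thinned, and a further argument appears to be needed to combine the two propositions. The proof below uses neither of them.
\end{Rem}

\section{Preliminaries}

\subsection{Random cluster model}

Let $\phi^\xi_\Lambda$ be the random cluster measure on $E(\Lambda)$ with cluster weight $2$, edge parameter $1-e^{-2\beta}$ and boundary condition $\xi$. The free measure is $\phi^0_\Lambda$. We use three standard facts \cite{Gri06}.
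\begin{itemize}
\item Giving independent uniform signs to the clusters of $\phi^0_\Lambda$ produces the Ising model on $\Lambda$.
\item Let $\Lambda'\subset\Lambda$. Under $\phi_\Lambda^0$, given the edges outside $E(\Lambda')$, the configuration on $E(\Lambda')$ has law $\phi^\xi_{\Lambda'}$ for some $\xi$. This law stochastically dominates $\phi^0_{\Lambda'}$.
\item The measures $\phi^0_{\Lambda_n}$ converge to a measure $\phi^0$, and $\theta:=\phi^0[0\leftrightarrow\infty]>0$ when $\beta>\beta_c$.
\end{itemize}
Our only deep input is the following. Clusters are counted in $\Lambda_k$, ignoring the boundary condition.

\begin{Thm}[Pisztora, Bodineau]\label{thm:PB}
Let $d\geq3$, $\beta>\beta_c$ and $\varepsilon>0$. There exist an integer $s\geq 1$ and $c>0$ such that, for all large $k$ and all $\xi$, the following has $\phi^\xi_{\Lambda_k}$-probability at least $1-e^{-ck^{d-1}}$. There is a unique largest cluster, and the other clusters with more than $s$ vertices contain at most $\varepsilon|\Lambda_k|$ vertices in total.
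\end{Thm}

This is part of \cite[Theorem 1.2]{Pis96}, which holds above the slab threshold. That threshold is the critical point by \cite{Bod05}; see also \cite{Sev24}. Pisztora's cut-off is on the diameter, and a cluster with sufficiently many vertices has large diameter.

\subsection{Random currents}

We use two classical identities; see \cite{DC19}. First, $\langle\sigma_A\rangle_\Lambda=Z^A_\Lambda/Z^\emptyset_\Lambda$, and this is non-decreasing in $\Lambda\supset A$ by Griffiths' inequality. Second, the switching lemma gives, for every $T\subset\Lambda$,
\begin{equation}\label{eq:switch}
\langle\sigma_T\rangle_\Lambda^2=\bP^{\emptyset,\emptyset}_\Lambda[\text{every cluster contains an even number of points of }T].
\end{equation}

\begin{Lem}\label{lem:xor}
Give independent uniform signs to the clusters of $\bP^{\emptyset,\emptyset}_\Lambda$, and let $\tau_x$ be the sign of the cluster of $x$. Then $\tau$ has the law of $(\sigma_x\sigma'_x)_{x\in\Lambda}$, where $\sigma,\sigma'$ are independent Ising configurations on $\Lambda$.
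\end{Lem}

\begin{proof}
For every $T\subset\Lambda$, the means of $\sigma_T\sigma'_T$ and of $\prod_{x\in T}\tau_x$ are the two sides of \eqref{eq:switch}.
\end{proof}

\begin{Lem}\label{lem:parity}
Under $\bP^{A,B}_\Lambda$, given the parities of $\n_1$ and $\n_2$ on all edges, the edges are independent and each is open with probability at least $\tanh^2\beta$.
\end{Lem}

\begin{proof}
The weights factorise over edges, and the sources depend only on the parities. An edge on which one current is odd is open. An edge on which both are even is closed with probability $(\cosh\beta)^{-2}$.
\end{proof}

\subsection{Isoperimetry}

We use the following consequence of the edge-isoperimetric inequality of Bollob\'as and Leader \cite{BL91}.

\begin{Prop}\label{prop:iso}
If $I\subset\Lambda_n$ and $|I|\leq|\Lambda_n|/2$, then at least $|I|^{1-1/d}$ edges join $I$ to $\Lambda_n\setminus I$.
\end{Prop}

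\section{Proof of Theorem~\ref{thm:main}}

The theorem follows from two propositions, proved in Sections~\ref{sec:dense} and~\ref{sec:unique}. The first gives the density of long clusters.

\begin{Prop}\label{prop:dense}
Let $d\geq3$ and $\beta>\beta_c$. There exist $c,k_0>0$ such that, for all integers $k,L$ with $k_0\leq k\leq L/2$, all $z\in\Lambda_{4L}$ and all $A,B\subset\partial\Lambda_{10L}$ of even cardinality,
\[
\bP^{A,B}_{\Lambda_{10L}}[\Lambda_k(z)\not\leftrightarrow\partial\Lambda_{8L}]\leq 26dL\,e^{-ck^{d-1}}.
\]
\end{Prop}

The second concerns independent percolation only. A \emph{boundary cluster} of a box is a cluster of the configuration restricted to that box which meets its boundary. Let $\mathcal D$ be the event that every box $\Lambda_k(z)\subset\Lambda_L$ meets a boundary cluster of $\Lambda_L$. Let $\mathcal T$ be the event that at least two boundary clusters of $\Lambda_L$ meet $\Lambda_{L/2}$.

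\begin{Prop}\label{prop:unique}
Let $d\geq3$, $p\in(0,1)$ and $k=k(L)=o(\log L)$. For all large $L$, every percolation measure $\PP$ on $E(\Lambda_L)$ whose edges are independent and open with probability at least $p$ satisfies
\[
\PP[\mathcal D\cap\mathcal T]\leq e^{-(\log L)^2/3}.
\]
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k=\lceil(\log L)^{2/3}\rceil$, so that $k=o(\log L)$ and $k^{d-1}\geq(\log L)^{4/3}$. By Proposition~\ref{prop:dense} and a union bound, with probability tending to $1$ uniformly in $A,B$,
\begin{equation}\label{eq:dense}
\Lambda_k(z)\leftrightarrow\partial\Lambda_{8L}\qquad\text{for all }z\in\Lambda_{4L}.
\end{equation}
This provides a crossing of $\Lambda_{8L}\setminus\Lambda_L$. It also implies that the translate of $\mathcal D$ occurs in $\Lambda_L(w)$ for every $w\in\partial\Lambda_{3L}$. By Lemma~\ref{lem:parity}, we may apply Proposition~\ref{prop:unique} in each of these boxes, conditionally on the parities. Hence, with probability tending to $1$ uniformly in $A,B$, the event \eqref{eq:dense} holds and each of these boxes has exactly one boundary cluster $C_w$ meeting $\Lambda_{L/2}(w)$. We check that $U(L)$ then occurs.

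The cluster $C_w$ lies in $\Lambda_{8L}\setminus\Lambda_L$, and contains every vertex of $\Lambda_{L/2}(w)$ that is connected to $\partial\Lambda_L(w)$. If $w,w'\in\partial\Lambda_{3L}$ are neighbours, a vertex of $\Lambda_k(w)$ connected to $\partial\Lambda_{8L}$ therefore lies in $C_w\cap C_{w'}$. Since $\partial\Lambda_{3L}$ is connected, all the $C_w$ are connected to each other in $\Lambda_{8L}\setminus\Lambda_L$. Finally, an open path crossing $\Lambda_{4L}\setminus\Lambda_{2L}$ visits some $w\in\partial\Lambda_{3L}$ and reaches $\partial\Lambda_L(w)$, so it meets $C_w$.
\end{proof}

\section{Proof of the density of long clusters}\label{sec:dense}

Fix $d\geq 3$ and $\beta>\beta_c$. Write $O_z(\tau)=|\Lambda_k|^{-1}\sum_{x\in\Lambda_k(z)}\tau_x$. We first show that such an average of $\sigma\sigma'$ is rarely close to zero.

\begin{Lem}\label{lem:overlap}
There exists $c>0$ such that, for all large $k$ and every finite $\Lambda\supset\Lambda_{2k}(z)$, two independent Ising configurations $\sigma,\sigma'$ on $\Lambda$ satisfy
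\[
\PP\big[\,|O_z(\sigma\sigma')|\leq\theta^2/16\,\big]\leq e^{-ck^{d-1}}.
\]
\end{Lem}

\begin{proof}
Let $s$ be given by Theorem~\ref{thm:PB} for $\varepsilon=\theta^2/128$, and call a cluster \emph{large} if it has more than $s$ vertices. Sample $\eta\sim\phi^0_\Lambda$ and an independent uniform sign at each vertex. Define $\tilde\sigma$ to be $+1$ on large clusters and, on any other cluster, to be the sign at its lexicographically first vertex. Then $\tilde\sigma_x$ depends only on the edges and signs in $\Lambda_s(x)$.

Let $C_*$ be the cluster of $\eta$ containing the largest cluster of $\eta$ restricted to $\Lambda_k(z)$, with ties broken by a fixed rule. Starting from $\tilde\sigma$, give fresh uniform signs to the large clusters other than $C_*$, and then multiply everything by an independent uniform sign. All clusters now have independent uniform signs, so the result $\sigma$ is an Ising configuration. Let $(\tilde\sigma',\sigma')$ be an independent copy of $(\tilde\sigma,\sigma)$.

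A vertex of $\Lambda_{k-s}(z)$ that lies in a large cluster of $\eta$ also lies in a large cluster of the restriction of $\eta$ to $\Lambda_k(z)$. By Theorem~\ref{thm:PB}, with probability at least $1-e^{-ck^{d-1}}$, at most $\varepsilon|\Lambda_k|+|\Lambda_k\setminus\Lambda_{k-s}|\leq2\varepsilon|\Lambda_k|$ vertices of $\Lambda_k(z)$ are therefore given a fresh sign. When this holds for both copies,
\begin{equation}\label{eq:compare}
|O_z(\sigma\sigma')|\geq O_z(\tilde\sigma\tilde\sigma')-8\varepsilon=O_z(\tilde\sigma\tilde\sigma')-\theta^2/16 .
\end{equation}

Now fix $R\geq s$ such that the cluster of $0$ is large with $\phi^0_{\Lambda_R}$-probability at least $\theta/2$. Let $k\geq R$ and $x\in\Lambda_k(z)$. In both copies, condition on the edges outside $E(\Lambda_R(x))$ and on the signs outside $\Lambda_R(x)$. The variables $\tilde\sigma_x$ and $\tilde\sigma'_x$ remain independent. The mean of each is the conditional probability that the corresponding cluster of $x$ is large, which is at least $\theta/2$. Thus, as $x$ runs over a residue class modulo $(2R+1)\Z^d$, each $\tilde\sigma_x\tilde\sigma'_x$ has mean at least $\theta^2/4$ given the others. Azuma's inequality, applied in each of the $(2R+1)^d$ classes, gives $\PP[O_z(\tilde\sigma\tilde\sigma')\leq\theta^2/8]\leq e^{-c'k^d}$ for large $k$. Together with \eqref{eq:compare}, this proves the lemma.
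\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Let $\Lambda=\Lambda_{10L}$, and let $\mathsf C$ be the union of the clusters meeting $\Lambda_k(z)$. We must bound the probability that $\mathsf C\subset\Lambda_{8L-1}$.

\emph{Step 1: removing the sources.} Let $\Lambda_k(z)\subset C\subset\Lambda_{8L-1}$. The event $\{\mathsf C=C\}$ says that both currents vanish on the edges leaving $C$, and that every vertex of $C$ is connected to $\Lambda_k(z)$ within $C$. As $C$ contains no source, its probability is $W(C)\,Z^A_{\Lambda\setminus C}Z^B_{\Lambda\setminus C}/(Z^A_\Lambda Z^B_\Lambda)$, where $W(C)$ does not depend on $A,B$. By Griffiths' inequality,
\[
\bP^{A,B}_\Lambda[\mathsf C=C]
=\frac{\langle\sigma_A\rangle_{\Lambda\setminus C}\,\langle\sigma_B\rangle_{\Lambda\setminus C}}{\langle\sigma_A\rangle_\Lambda\,\langle\sigma_B\rangle_\Lambda}\;\bP^{\emptyset,\emptyset}_\Lambda[\mathsf C=C]
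\leq\bP^{\emptyset,\emptyset}_\Lambda[\mathsf C=C].
\]
It therefore suffices to treat $A=B=\emptyset$.

\emph{Step 2: flipping the signs.} Let $\tau$ be as in Lemma~\ref{lem:xor}, and let $y=(9L,0,\dots,0)$. If $\mathsf C\subset\Lambda_{8L-1}$, flipping the signs on $\mathsf C$ reverses $O_z(\tau)$ and leaves $O_y(\tau)$ unchanged. Given the currents, this flip preserves the law of $\tau$. Hence
\[
\bP^{\emptyset,\emptyset}_\Lambda[\mathsf C\subset\Lambda_{8L-1}]\leq2\,\PP[O_z(\tau)O_y(\tau)\leq0].
\]
Fix a lattice path from $z$ to $y$ in $\Lambda_{9L}$ with at most $13dL$ vertices. Along it, $O_w(\tau)$ changes by at most $2/(2k+1)$ at each step. For large $k$, the event $O_z(\tau)O_y(\tau)\leq0$ thus implies that $|O_w(\tau)|\leq\theta^2/16$ at some vertex $w$ of the path. Since $\Lambda_{2k}(w)\subset\Lambda$, Lemmas~\ref{lem:xor} and~\ref{lem:overlap} and a union bound complete the proof.
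\end{proof}

\section{Proof of uniqueness without sprinkling}\label{sec:unique}

We work in the setting of Proposition~\ref{prop:unique}, with $L$ large. All clusters $C,C_0$ below are boundary clusters of $\Lambda_L$. Put $\ell=k+1$, fix an integer $r\in[L/2,L]$, and let $Q=\Lambda_{r-\ell}$. Define
\[
V(C)=\{z\in Q:\ \Lambda_\ell(z)\cap C\neq\emptyset\}.
\]
This set is non-empty exactly when $C$ meets $\Lambda_r$. Let $S$ be the set of \emph{shared} points, namely those lying in $V(C)$ for at least two clusters $C$. We bound $|S|$ from below and from above.

\begin{Lem}[Many shared points]\label{lem:many}
On $\mathcal D$, there is a cluster $C_0$ meeting $\Lambda_r$ such that
\[
\sum_{C\neq C_0}|V(C)|^{2/3}\leq(2d+1)\,|\Lambda_\ell|\,|S|.
\]
\end{Lem}

\begin{proof}
The sets $I(C)=V(C)\setminus S$ are disjoint. Choose $C_0$ to maximise $|I(C_0)|$ among the clusters meeting $\Lambda_r$. Then $|I(C)|\leq|Q|/2$ for every $C\neq C_0$.

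Let $z\in I(C)$ have a neighbour $z'\in Q\setminus I(C)$. On $\mathcal D$, some boundary cluster meets $\Lambda_k(z)$, and it must be $C$. Since $\Lambda_k(z)\subset\Lambda_\ell(z')$, we get $z'\in V(C)$, and so $z'\in V(C)\cap S$. As $1-1/d\geq2/3$, Proposition~\ref{prop:iso} gives $|I(C)|^{2/3}\leq2d\,|V(C)\cap S|$ for $C\neq C_0$. Hence
\[
|V(C)|^{2/3}\leq|I(C)|^{2/3}+|V(C)\cap S|\leq(2d+1)\,|V(C)\cap S|.
\]
Now sum over $C\neq C_0$, noting that each point lies in at most $|\Lambda_\ell|$ of the sets $V(C)$.
\end{proof}

The upper bound is the Aizenman--Kesten--Newman argument with two changes. Short paths take the place of edges, and one cluster is left out of the sum.

\begin{Lem}[Few shared points]\label{lem:few}
With probability at least $1-2|\Lambda_L|^6e^{-(\log L)^2/2}$, every cluster $C_0$ satisfies
\[
|S|\leq2\,|\Lambda_\ell|^3\,p^{-2d\ell}\,\log L\sum_{C\neq C_0}|V(C)|^{1/2}.
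\]
\end{Lem}

\begin{proof}
Fix distinct $x,y\in\Lambda_\ell$ and a residue class $Y$ of $Q$ modulo $(2\ell+1)\Z^d$. There are at most $|\Lambda_\ell|^3$ such triples. For $z\in Y$, let $\gamma_z$ be a fixed shortest lattice path from $z+x$ to $z+y$. It lies in $\Lambda_\ell(z)$ and has at most $2d\ell$ edges. In particular, these paths are disjoint. Set
\[
X_z=\PP[\gamma_z\text{ is open}]-\mathbf 1\{\gamma_z\text{ is open}\},\qquad h(Y')=\sum_{z\in Y'}X_z\quad\text{for }Y'\subset Y.
\]
Let $Y(C)\subset V(C)$ be the set of $z\in Y$ such that $\gamma_z$ meets $C$, and let $Y_\partial=\bigcup_CY(C)$.

\emph{Step 1: fluctuations.} Fix $v\in\partial\Lambda_L$, and let $C$ be its cluster. Reveal all edges that lie on none of the paths. Then reveal the paths one at a time, each in its entirety, in three phases.
\begin{enumerate}
\item As long as some unrevealed path has a vertex joined to $v$ by revealed open edges, reveal the first such path in a fixed order.
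\item Do the same with $\partial\Lambda_L$ in place of $v$.
\item Reveal the remaining paths in a fixed order.
\end{enumerate}
At the end of the first phase, every edge touching the revealed open component of $v$ is known, so this component is $C$. Thus the first phase reveals exactly the paths indexed by $Y(C)$. Likewise, the second reveals those indexed by $Y_\partial\setminus Y(C)$.

Let $z_1,z_2,\dots$ be the order in which the paths are revealed. By independence, the $X_{z_i}$ are martingale differences bounded by $1$. For fixed $0\leq a<b\leq|Y|$, Azuma's inequality gives
\[
\PP\big[\,|X_{z_{a+1}}+\dots+X_{z_b}|>\sqrt{b-a}\,\log L\,\big]\leq2e^{-(\log L)^2/2}.
\]
Take a union bound over the at most $|\Lambda_L|^6$ choices of $x,y,Y,v,a,b$. With the probability claimed in the lemma, for every triple $(x,y,Y)$ and every $C$,
\begin{equation}\label{eq:fluct}
|h(Y(C))|\leq|Y(C)|^{1/2}\log L,\qquad|h(Y_\partial\setminus Y(C))|\leq|Y_\partial\setminus Y(C)|^{1/2}\log L.
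\end{equation}

\emph{Step 2: double counting.} Let $m_z$ be the number of boundary clusters meeting $\gamma_z$. If $m_z\geq2$, then $\gamma_z$ is not open, so $X_z\geq p^{2d\ell}$. For any $C_0$, we therefore have
\begin{align*}
p^{2d\ell}\,|\{z\in Y:m_z\geq2\}|&\leq\sum_{z\in Y_\partial}(m_z-1)X_z=\sum_Ch(Y(C))-h(Y_\partial)\\
&=\sum_{C\neq C_0}h(Y(C))-h(Y_\partial\setminus Y(C_0))\leq2\log L\sum_{C\neq C_0}|V(C)|^{1/2}.
\end{align*}
The last inequality uses \eqref{eq:fluct}, the inclusion $Y_\partial\setminus Y(C_0)\subset\bigcup_{C\neq C_0}V(C)$, and subadditivity of the square root. Every shared point $z$ has $m_z\geq2$ for some triple with $z\in Y$. Summing over the triples proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Let $N(r)$ be the number of boundary clusters meeting $\Lambda_r$, and let $t=\lfloor L/(4d)\rfloor$. Assume that $\mathcal D$ occurs, and that the conclusion of Lemma~\ref{lem:few} holds for the $2d$ radii $r=L,L-t,\dots,L-(2d-1)t$. For large $L$, the second assumption fails with probability at most $e^{-(\log L)^2/3}$. It suffices to show that $\mathcal T$ does not occur.

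Fix one of these radii, and take $C_0$ from Lemma~\ref{lem:many}. Set
\[
\Sigma=\sum_{C\neq C_0}|V(C)|^{2/3},\qquad M=2(2d+1)|\Lambda_\ell|^4p^{-2d\ell}\log L.
\]
Note that $M=L^{o(1)}$, because $\ell=o(\log L)$. The sum $\Sigma$ has $N(r)-1$ non-zero terms, so the two lemmas and H\"older's inequality give
\[
\Sigma\leq M\sum_{C\neq C_0}|V(C)|^{1/2}\leq M\,\Sigma^{3/4}\,(N(r)-1)^{1/4}.
\]
Hence $\Sigma\leq M^4(N(r)-1)$. On the other hand, a boundary cluster $C$ meeting $\Lambda_{r-t}$ has $|V(C)|\geq|C\cap Q|\geq t-\ell$. Thus $\Sigma\geq(t-\ell)^{2/3}(N(r-t)-1)$, and for large $L$,
\[
N(r-t)-1\leq\frac{M^4}{(t-\ell)^{2/3}}\,\big(N(r)-1\big)\leq L^{-1/2}\big(N(r)-1\big).
\]
Since $N(L)\leq|\partial\Lambda_L|\leq L^d$ for large $L$, applying this bound $2d$ times yields $N(L-2dt)-1<1$. As $L-2dt\geq L/2$, at most one boundary cluster meets $\Lambda_{L/2}$.
\end{proof}

\end{document}
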